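\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ed}{\eps_{\mathrm{dist}}}
\newcommand{\dHH}{\mathrm{d}_{\mathrm{HH}}^{(\ed)}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\E}{\mathbf{E}}

\title{Heavy hitter recovery in high dimension\\ via reduction to the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, De, Huang, Nadimpalli, Servedio and Yang showed that noisy Fourier
coefficients of total degree about $\sqrt d$ determine the ``heavy hitters'' of
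an arbitrary distribution over the $d$-dimensional torus, and that this degree
is necessary. Their proofs rest on approximation-theoretic results of Paturi,
of Erd\'elyi, and of Borwein, Erd\'elyi and K\'os. We prove both halves of their
result using only elementary Fourier series on the circle.
\begin{itemize}
\item For the upper bound, we map the torus to an angle and smooth the indicator
of an arc. The degree is the same as before, and a factor $\log d$ disappears
from the exponent of the noise level.
\item For the lower bound, we sample the Fej\'er kernel on two interlaced grids
along the diagonal of the torus. The resulting distributions have
\emph{identical} Fourier coefficients up to total degree $\sqrt d/4$, and their
heavy hitter distance exceeds $1/2$.
\end{itemize}
A variant of the second construction shows that the degree in the upper bound
also has the optimal dependence on the error and on the scale.
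\end{abstract}

\section{Introduction}

How much can be learned about a probability distribution over the torus
$\T^d=\R^d/\Z^d$ from approximations to its low-degree Fourier coefficients?
The main result of Chen, De, Huang, Nadimpalli, Servedio and Yang~\cite{CDH}
answers this question for the task of locating and weighing the small balls that
carry substantial mass. This paper gives a short, self-contained proof of that
result.

\subsection{Background on heavy hitter recovery}

Work on super-resolution, such as that of Cand\`es and
Fernandez-Granda~\cite{CF} and of Moitra~\cite{Moitra}, typically assumes that
the unknown object consists of a few well-separated spikes. No such assumption
is made in~\cite{CDH}. After showing, as a warm-up, that recovery in Wasserstein
distance is then exponentially costly in $d$, the authors introduce the
following weaker criterion. Below, $\Ball(z,\tau)$ is the closed ball of radius
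$\tau$ about $z$ in the Euclidean metric of the torus.

\begin{definition}[Heavy hitter distance \cite{CDH}]
For $0<\ed<1$ and distributions $D_1,D_2$ over $\T^d$, let $\dHH(D_1,D_2)$ be the
least $\eps\ge0$ such that, for all $z\in\T^d$ and $0\le\tau\le\ed$,
\begin{equation}\label{eq:HH}
D_1\big(\Ball(z,\tau)\big)\le D_2\big(\Ball(z,\tau+\ed)\big)+\eps,
\end{equation}
and the same holds with $D_1$ and $D_2$ exchanged.
\end{definition}

Their main result has two halves, proved in Sections 4 and 5 of~\cite{CDH}.
\begin{itemize}
\item[(U)] Let $0<\eps\le1/2$ and $0<\ed<1$. For some
$T=O(\sqrt d\log(1/\eps)/\ed)$, if
$|\widehat{D_1}(\ell)-\widehat{D_2}(\ell)|\le(\eps/9)\,d^{-O(T)}$ whenever
$\|\ell\|_1\le T$, then $\dHH(D_1,D_2)\le\eps$.
\item[(L)] There is an absolute constant $c>0$ such that, for $\ed=0.49$ and
$2^{-d/3}<\eps<1/170$, some pair $D_1,D_2$ has $\dHH(D_1,D_2)>\eps$ although
$|\widehat{D_1}(\ell)-\widehat{D_2}(\ell)|\le2^{-\Omega(\sqrt{d\log(1/\eps)})}$
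whenever $\|\ell\|_1\le c\sqrt{d/\log(1/\eps)}$.
\end{itemize}

\subsection{This work: Recovery \emph{without} extremal polynomials}

The proofs in~\cite{CDH} are the only earlier ones that we know of. For (U), a
polynomial approximation to a ramp function is extracted from the proof of
Paturi's theorem~\cite{Paturi}, amplified with a majority polynomial, and tuned
in two cases according to the radius $\tau$. For (L), a polynomial of
Erd\'elyi~\cite{Erdelyi} with a high-order zero is bounded near that zero by a
lemma of Borwein, Erd\'elyi and K\'os~\cite{BEK}. It is then converted into two
mixtures of product distributions on the Boolean cube, which are embedded in the
torus.

None of these tools is needed. Both statements reduce to questions about the
circle at resolution $\ed/\sqrt d$, and those questions can be answered by
direct computation.

\medskip
\noindent\textbf{Related work.}
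Our ingredients are classical, and we prove each one where it is used. The idea
of testing against a function of $\frac1d\sum_j\sin^2(\pi x_j)$, and the
comparison of this quantity with distance, are from~\cite{CDH}. The arccosine
substitution is the standard passage between algebraic and trigonometric
approximation; it also accounts for the square root in Paturi's theorem.
Lemma~\ref{lem:bump} is Vinogradov's smoothing lemma
\cite[Chapter~I, Lemma~12]{Vinogradov} (see also~\cite[Lemma~3.1]{Thorner}),
which we use in the manner of the Erd\H{o}s--Tur\'an inequality. Comparing
distributions on an interval through low-degree moments or Chebyshev moments
appears in~\cite{KV,MMRS}; Kong and Valiant~\cite{KV} incur the same kind of
exponential loss in the noise as we do. On the negative side, two shifted
\emph{uniform} grids give a Wasserstein lower bound in~\cite{CDH}, and
Moitra~\cite{Moitra} uses powers of the Fej\'er kernel for a one-dimensional
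super-resolution lower bound. Our contribution is the pair of reductions that
lets these devices prove (U) and (L).

\subsection{Our results}

\begin{theorem}[Heavy hitter upper bound]\label{thm:upper}
Let $d\ge1$, $0<\eps\le1/2$ and $0<\ed<1$, and set
\[
m:=\lceil\log_2(4/\eps)\rceil,\qquad
T:=\big\lceil 4m\sqrt d/\ed\big\rceil,\qquad
\kappa:=\eps/3^{T+1}.
\]
If distributions $D_1,D_2$ over $\T^d$ satisfy
$|\widehat{D_1}(\ell)-\widehat{D_2}(\ell)|\le\kappa$ for all $\ell\in\Z^d$ with
$\|\ell\|_1\le T$, then $\dHH(D_1,D_2)\le\eps$.
\end{theorem}

For $d\ge2$ we have $\kappa\ge(\eps/9)\,d^{-2T}$, so Theorem~\ref{thm:upper}
implies (U). For $d=1$ the noise level in (U) degenerates to $\eps/9$, and
Appendix~\ref{app:one} covers that reading too. As in~\cite{CDH},
information-theoretic recovery follows: given $\pm\kappa/2$ estimates of these
coefficients, output any distribution consistent with them.

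\begin{theorem}[Heavy hitter lower bound]\label{thm:lower}
Let $d\ge4$ and $0<\ed<1/2$. There are distributions $D_1,D_2$ over $\T^d$ such
that
\begin{itemize}
\item[(a)] $\widehat{D_1}(\ell)=\widehat{D_2}(\ell)$ for all $\ell\in\Z^d$ with
$\|\ell\|_1\le\sqrt d/4$; and
\item[(b)] $\dHH(D_1,D_2)>1/2$.
\end{itemize}
\end{theorem}

The hypothesis of (L) forces $d\ge23$ and $\log(1/\eps)>1$. Thus
Theorem~\ref{thm:lower} implies (L) with $c=1/4$, with no error in the
coefficients, and with a single pair of distributions for all $\eps$.

Statements (U) and (L) leave a gap in the dependence of the degree on $\eps$.
Appendix~\ref{app:sharp}, which is not needed for either theorem, closes it: the
optimal degree is $\Theta(\sqrt d\log(1/\eps)/\ed)$ whenever $\eps<1/4$ and
$d\ge64$.

\subsection{Techniques}

\subsubsection{The positive result}

Let $\theta(x)$ be the angle whose cosine is $\frac1d\sum_j\cos(2\pi x_j)$. Then
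$\cos(k\theta(x))$ has total degree at most $k$, so the Fourier data on $\T^d$
control the low cosine moments of $\theta$. Moreover, $\theta$ separates the
smaller ball in~\eqref{eq:HH} from the complement of the larger one by a gap
$\gamma=\ed/\sqrt d$. On the circle, resolving a gap $\gamma$ to error $\eps$
takes $O(\log(1/\eps)/\gamma)$ frequencies, which is the claimed degree.

\subsubsection{The negative result}

The diagonal $\{(t,\dots,t)\}\subset\T^d$ is a circle of length $\sqrt d$. A
character of total degree at most $n$ restricts to a character of degree at most
$n$ on this circle. Such characters cannot resolve distances much below
$\sqrt d/n$, so resolving a constant distance requires $n=\Omega(\sqrt d)$.

\subsection{Organization}

Section~\ref{sec:prelims} fixes notation. Theorems~\ref{thm:upper}
and~\ref{thm:lower} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower},
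which are independent of each other.

\section{Preliminaries}\label{sec:prelims}

A \emph{distribution} is a Borel probability measure, and $\delta_t$ is the unit
mass at $t$. For $x\in\T^d$, let $\|x\|$ be the Euclidean length of its
representative in $[-1/2,1/2)^d$, so that
$\Ball(z,\tau)=\{x:\|x-z\|\le\tau\}$. The Fourier coefficients of a distribution
$D$ are
\[
\widehat D(\ell):=\E_{x\sim D}\big[e^{2\pi i\,\ell\cdot x}\big],\qquad \ell\in\Z^d.
\]
A trigonometric polynomial $p(x)=\sum_\ell p_\ell\,e^{2\pi i\,\ell\cdot x}$ has
\emph{total degree} $\max\{\|\ell\|_1:p_\ell\ne0\}$ and \emph{weight}
$\sum_\ell|p_\ell|$. Note that $\E_D[p]=\sum_\ell p_\ell\widehat D(\ell)$.

\section{An upper bound via the angle map}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. Throughout,
$\gamma:=\ed/\sqrt d$.

\subsection{From the torus to an angle}

Define
\[
\theta(x):=\arccos\bigg(\frac1d\sum_{j=1}^d\cos(2\pi x_j)\bigg)\in[0,\pi].
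\]

\begin{lemma}\label{lem:angle}
The function $\theta$ has the following properties.
\begin{itemize}
\item[(i)] If $\|x\|\le\tau\le\ed$ and $\|y\|>\tau+\ed$, then
$\theta(y)>\theta(x)+\gamma$.
\item[(ii)] For each integer $k\ge0$, the function $\cos(k\theta(x))$ is a
trigonometric polynomial of total degree at most $k$ and weight at most $3^k$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\sin^2(\theta(x)/2)=\frac1d\sum_j\sin^2(\pi x_j)$. Since
$2|s|\le|\sin\pi s|\le\pi|s|$ for $|s|\le1/2$, every point $x$ satisfies
$2\|x\|\le\sqrt d\,\sin(\theta(x)/2)\le\pi\|x\|$. Therefore
\[
\sin\frac{\theta(y)}2-\sin\frac{\theta(x)}2
\ge\frac{2(\tau+\ed)-\pi\tau}{\sqrt d}\ge(4-\pi)\gamma>\frac\gamma2 .
\]
The sine is increasing and $1$-Lipschitz on $[0,\pi/2]$, so (i) follows.

(ii) The cases $k=0,1$ are immediate; indeed $\cos\theta(x)$ has total degree
$1$ and weight $1$. Multiplying by it thus raises the total degree by at most
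one and does not raise the weight. Now induct, using
$\cos((k+1)\theta)=2\cos\theta\cos(k\theta)-\cos((k-1)\theta)$ and
$2\cdot3^k+3^{k-1}\le3^{k+1}$.
\end{proof}

\subsection{A bump function on the circle}

\begin{lemma}[Vinogradov]\label{lem:bump}
Let $0\le\beta\le\pi-\gamma$ and let $m\ge1$ be an integer. There is a function
$g(t)=\sum_{k\ge0}a_k\cos(kt)$ with values in $[0,1]$ such that $g=1$ on
$[0,\beta]$, $g=0$ on $[\beta+\gamma,\pi]$, and
\[
|a_k|\le\frac1k\min\bigg\{1,\Big(\frac{2m}{\gamma k}\Big)^m\bigg\}
\qquad\text{for all }k\ge1.
\]
\end{lemma}

\begin{proof}
Put $\alpha:=\beta+\gamma/2$ and $h:=\gamma/(2m)$. Let $I$ be the $2\pi$-periodic
indicator of $[-\alpha,\alpha]$, let $W$ be a sum of $m$ independent uniform
variables on $[-h,h]$, and set $g(t):=\E[I(t+W)]$. Almost surely
$|W|<\gamma/2$. Hence $t+W\in(-\alpha,\alpha)$ for $t\in[0,\beta]$, and
$t+W\in(\alpha,2\pi-\alpha)$ for $t\in[\beta+\gamma,\pi]$. This gives the stated
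values of $g$.

The $k$-th cosine coefficient of $I$ is $2\sin(k\alpha)/(\pi k)$, and each
averaging over $[-h,h]$ multiplies it by $\sin(kh)/(kh)$. So
\begin{equation}\label{eq:ak}
a_k=\frac{2\sin(k\alpha)}{\pi k}\Big(\frac{\sin(kh)}{kh}\Big)^m\qquad(k\ge1),
\end{equation}
which obeys the stated bound. Finally, $g$ is even and continuous and its
coefficients are absolutely summable, so it equals its cosine series everywhere.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

By symmetry it suffices to prove~\eqref{eq:HH}. Translating both distributions
does not change $|\widehat{D_1}(\ell)-\widehat{D_2}(\ell)|$, so we may take
$z=0$. Write $B:=\Ball(0,\tau)$ and $B':=\Ball(0,\tau+\ed)$, and assume
$B'\ne\T^d$, since otherwise $D_2(B')=1$ and there is nothing to prove.

Let $\beta:=\max_{x\in B}\theta(x)$. By Lemma~\ref{lem:angle}(i),
$\theta>\beta+\gamma$ outside $B'$, and in particular $\beta+\gamma<\pi$. The
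function $g$ of Lemma~\ref{lem:bump} therefore satisfies
\begin{equation}\label{eq:sandwich}
\mathbf 1_B(x)\le g(\theta(x))\le\mathbf 1_{B'}(x)\qquad\text{for all }x\in\T^d.
\end{equation}
Let $\Delta_k:=\E_{D_1}[\cos(k\theta)]-\E_{D_2}[\cos(k\theta)]$. Then
$\Delta_0=0$ and $|\Delta_k|\le2$ for all $k$, while Lemma~\ref{lem:angle}(ii)
gives $|\Delta_k|\le3^k\kappa$ for $k\le T$. Hence
\begin{align}
D_1(B)-D_2(B')
&\le\E_{D_1}[g(\theta)]-\E_{D_2}[g(\theta)]=\sum_{k\ge1}a_k\Delta_k\nonumber\\
&\le\kappa\sum_{k=1}^T3^k+2\Big(\frac{2m}{\gamma}\Big)^m\sum_{k>T}\frac1{k^{m+1}}
\label{eq:split}\\
&\le\frac{3^{T+1}\kappa}2+\frac2m\Big(\frac{2m}{\gamma T}\Big)^m
\le\frac\eps2+2^{1-m}\le\eps.\nonumber
\end{align}
The last line uses $\sum_{k>T}k^{-m-1}\le T^{-m}/m$, then $\gamma T\ge4m$, and
then $2^m\ge4/\eps$. \qed

\section{A lower bound via the diagonal}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}, starting with a one-dimensional
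construction.

\subsection{A lower bound over the circle}

\begin{lemma}\label{lem:fejer}
Let $n\ge0$ be an integer and $N:=2n+1$. There are distributions $P_1,P_2$ over
$\T$ such that $\widehat{P_1}(k)=\widehat{P_2}(k)$ for $|k|\le n$,
$P_1(\{0\})>1/2$, and $P_2$ is supported on $\{t:\|t\|\ge1/(2N)\}$.
\end{lemma}

\begin{proof}
The Fej\'er kernel $K(t):=\frac1{n+1}\big|\sum_{j=0}^ne^{2\pi ijt}\big|^2$ is
nonnegative, has degree $n$ and integral $1$, and satisfies $K(0)=n+1$. For
$s\in\T$ consider the measure
\[
Q_s:=\frac1N\sum_{j=0}^{N-1}K(s+j/N)\,\delta_{s+j/N}.
\]
Averaging over the grid $\{s+j/N\}$ annihilates $e^{2\pi iqt}$ for every integer
$q$ with $0<|q|<N$. If $|k|\le n$, then $K(t)e^{2\pi ikt}$ has degree at most
$2n<N$, so
\[
\widehat{Q_s}(k)=\int_0^1K(t)e^{2\pi ikt}\,dt,
\]
regardless of $s$. The case $k=0$ shows that $Q_s$ is a distribution. Take
$P_1:=Q_0$, which has mass $(n+1)/(2n+1)>1/2$ at $0$, and $P_2:=Q_{1/(2N)}$,
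which is supported on odd multiples of $1/(2N)$.
\end{proof}

\subsection{From the circle to $\T^d$: Proof of Theorem~\ref{thm:lower}}

Apply Lemma~\ref{lem:fejer} with $n:=\lfloor\sqrt d/4\rfloor$, so that
$N\le\sqrt d/2+1\le\sqrt d$. For $b=1,2$, let $D_b$ be the law of
$(t,\dots,t)\in\T^d$ for $t\sim P_b$. Then
\begin{equation}\label{eq:diag}
\widehat{D_b}(\ell)=\widehat{P_b}(\ell_1+\dots+\ell_d)
\qquad\text{and}\qquad
\|(t,\dots,t)\|=\sqrt d\,\|t\|.
\end{equation}
Since $|\ell_1+\dots+\ell_d|\le\|\ell\|_1$, the first identity gives (a). By the
second, every point in the support of $D_2$ is at distance at least
$\sqrt d/(2N)\ge1/2>\ed$ from the origin. Thus $D_2(\Ball(0,\ed))=0$, whereas
$D_1(\Ball(0,0))>1/2$. Taking $z=0$ and $\tau=0$ in~\eqref{eq:HH} gives (b). \qed

\appendix

\section{The optimal dependence on the error and the scale}\label{app:sharp}

The degree in Theorem~\ref{thm:upper} cannot be improved by more than a constant
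factor, even without noise.

\begin{theorem}\label{thm:sharp}
Let $0<\eps<1/4$ and $0<\ed<1$, with $\ed\le\sqrt d/8$. There are distributions
$D_1,D_2$ over $\T^d$ with $\dHH(D_1,D_2)>\eps$ and
$\widehat{D_1}(\ell)=\widehat{D_2}(\ell)$ whenever
$\|\ell\|_1\le\sqrt d\,\ln(1/\eps)/(32\,\ed)$.
\end{theorem}

We replace Lemma~\ref{lem:fejer} by a moment-matching pair of the kind used for
support size estimation by Wu and Yang~\cite{WY}. The Poisson kernel supplies
such a pair explicitly.

\begin{lemma}\label{lem:poisson}
For $0<a\le1/2$ and an integer $n\ge0$, there are distributions $\mu_1,\mu_2$
over $[0,1]$ with the same moments of orders $0,\dots,n$, such that
$\mu_1(\{0\})\ge\frac12e^{-4an}$ and $\mu_2([a^2,1])=1$.
\end{lemma}

\begin{proof}
Let $r:=(1-a)/(1+a)$, so that $a=(1-r)/(1+r)$ and $1/r\le1+4a\le e^{4a}$. For
$\varphi$ uniform on $[0,2\pi)$, put
\[
u:=\frac{1-2r\cos\varphi+r^2}{(1+r)^2}\in[a^2,1],\qquad
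R:=\frac au=\frac{1-r^2}{1-2r\cos\varphi+r^2}=\sum_{j\in\Z}r^{|j|}e^{ij\varphi}.
\]
Define nonnegative measures by
\[
\int f\,d\mu_1:=\frac{\E[f(u)R]+r^nf(0)}{1+r^n},\qquad
\int f\,d\mu_2:=\frac{\E[f(u)R\,(1+\cos n\varphi)]}{1+r^n}.
\]
Both have mass $1$, because $\E[R]=1$ and $\E[R\cos n\varphi]=r^n$. For
$1\le j\le n$, the function $u^jR=au^{j-1}$ is a trigonometric polynomial in
$\varphi$ of degree less than $n$. It is therefore orthogonal to
$\cos n\varphi$, and so the $j$-th moments agree. Finally, $\mu_2$ is supported
on the range of $u$, and $\mu_1(\{0\})=r^n/(1+r^n)\ge\frac12e^{-4an}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
With $\gamma=\ed/\sqrt d$, apply Lemma~\ref{lem:poisson} to $a:=4\gamma$ and
$n:=\lfloor\ln(1/\eps)/(32\gamma)\rfloor$. Then
$\mu_1(\{0\})\ge\sqrt\eps/2>\eps$. Let $P_b$ be the law of
$t=\pm\frac1\pi\arcsin\sqrt u$, where $u\sim\mu_b$ and the sign is uniform and
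independent of $u$. Given $u$, the mean of $e^{2\pi ikt}$ is $\cos(2\pi kt)$,
which is a polynomial of degree $|k|$ in $\cos(2\pi t)=1-2u$. Hence
$\widehat{P_1}(k)=\widehat{P_2}(k)$ for $|k|\le n$. Also $P_1(\{0\})>\eps$, while
under $P_2$ we always have $\|t\|\ge\sqrt u/\pi\ge4\gamma/\pi>\gamma$. Place
$P_1,P_2$ on the diagonal. By~\eqref{eq:diag}, the resulting $D_1,D_2$ have equal
coefficients up to total degree $n$, and
$D_1(\{0\})>\eps$ while $D_2(\Ball(0,\ed))=0$.
\end{proof}

\begin{remark}[Instances on the cube]
The hard instances of~\cite{CDH} are supported on $\{0,1/2\}^d$, so their
coefficients are close at every $\ell$ with few odd entries. This feature is not
part of (L) and the diagonal instances lack it, but Lemma~\ref{lem:poisson}
recovers it. For $2^{-d/3}<\eps<1/170$, take $a:=\sqrt{\ln(1/\eps)/d}<1/2$ and
$n:=\lfloor\sqrt{d\ln(1/\eps)}/8\rfloor$. Following the mixture idea
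of~\cite{CDH}, sample $D_b$ by drawing $u\sim\mu_b$ and then setting each
coordinate independently to $1/2$ with probability $u$ and to $0$ otherwise. If
$\ell$ has $w$ odd entries, then $\widehat{D_b}(\ell)=\int(1-2u)^w\,d\mu_b$, so
the coefficients agree exactly when $w\le n$. On the other hand,
\[
D_1(\{0\})-D_2(\Ball(0,0.49))\ge\tfrac12\sqrt\eps-(1-a^2)^d
\ge\tfrac12\sqrt\eps-\eps\ge2\eps .
\]
The order $\sqrt{d\log(1/\eps)}$ is that of the $\eps$-approximate degree of
$\mathrm{OR}$~\cite{BCWZ}.
\end{remark}

\section{A sharper noise bound in one dimension}\label{app:one}

We show that for $d=1$, Theorem~\ref{thm:upper} holds with $\kappa=\eps/8$. This
gives (U) in that case as well.

Here $\gamma=\ed$, $\theta(x)=2\pi\|x\|$ and $\cos(k\theta(x))=\cos(2\pi kx)$, so
$|\Delta_k|\le\kappa$ for $k\le T$. As before we may assume $B'\ne\T$. Then
$\beta=2\pi\tau$, and $\pi\ge\theta>\beta+2\pi\gamma$ outside $B'$. This leaves
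room for one more averaging. Let $g_0$ be the function of Lemma~\ref{lem:bump}
with $\beta+\gamma$ in place of $\beta$, and set $g(t):=\E[g_0(t+U)]$ for $U$
uniform on $[-\gamma,\gamma]$. Since $g_0$ is even and $2\pi$-periodic, $g=1$ on
$[0,\beta]$ and $g=0$ on $[\beta+3\gamma,\pi]$. Thus~\eqref{eq:sandwich} still
holds.

The coefficients $a_k$ of $g$ are those in~\eqref{eq:ak}, with
$\alpha=\beta+3\gamma/2<8\gamma$, multiplied by $\sin(k\gamma)/(k\gamma)$. The
terms $k>T$ in~\eqref{eq:split} therefore still contribute at most $\eps/2$.
Moreover,
\[
\sum_{k\ge1}|a_k|\le\frac2\pi\sum_{k\ge1}\min\Big\{\alpha,\frac1{\gamma k^2}\Big\}
\le\frac2\pi\int_0^\infty\min\Big\{\alpha,\frac1{\gamma s^2}\Big\}\,ds
=\frac4\pi\sqrt{\frac\alpha\gamma}<4,
\]
so the terms $k\le T$ contribute at most $4\kappa=\eps/2$. \qed

\end{document}
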